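\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newenvironment{proof}{\medskip\noindent{\bf Proof.}}{\hfill\rule{.5em}{1em}\bigskip}
\def\CP{{\mathbb C\mathbb P}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\cO{{\cal O}}

\title{Chern Numbers of Complex $3$-Folds\\ via Double Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
LeBrun used existence theorems of Yau and Taubes to show how freely
${\bf c_1c_2}$ and ${\bf c_1^3}$ can vary among the complex structures on one
$6$-manifold. We prove his two main results without either theorem, using
double covers, blow-ups and the classification of simply connected
$6$-manifolds.
\end{abstract}

\section{Introduction}

Let $X$ be a compact complex $3$-fold. One of its three Chern numbers,
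${\bf c_3}$, is the Euler characteristic $\chi(X)$. The other two are related
through the Pontrjagin class by
\begin{equation}\label{todd}
2\,{\bf c_1c_2}={\bf c_1^3}-p_1\cdot c_1 .
\end{equation}
Okonek and Van de Ven \cite{ov} asked whether they too depend only on the
underlying $6$-manifold. LeBrun \cite{leb} showed that they do not. We shall
prove his two theorems in the following form.

\begin{main}\label{A}
There are infinitely many pairwise non-homeomorphic compact simply connected
$6$-manifolds, each carrying complex structures $J_1,J_2,\dots$ with
${\bf c_1c_2}(J_m)=48m$.
\end{main}

\begin{main}\label{B}
Given any integers $m,n,\tilde m,\tilde n$, some compact simply connected
oriented $6$-manifold carries two projective complex structures $J$ and
$\tilde J$ with
$$({\bf c_1c_2},{\bf c_1^3})(J)=(24m,8n),\qquad
({\bf c_1c_2},{\bf c_1^3})(\tilde J)=(24\tilde m,8\tilde n).$$
\end{main}

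LeBrun's Theorem B is the case $\tilde m=2m$, $\tilde n\ll n$, with only $J$
required to be projective.

His examples come from twistor spaces. Theorem \ref{A} thereby rests on Yau's
solution of the Calabi conjecture \cite{yau}, and Theorem \ref{B} on Taubes'
existence theorem for anti-self-dual metrics \cite{taubes}. The deductions in
\cite{leb} are short, and the simplification offered here lies in removing
these two deep inputs, along with the twistor correspondence. We write down
some double covers, compute their cubic forms, and recognize them by the
theorem of Wall and Jupp. Theorem \ref{A} also uses two classical facts about
small deformations, stated in \S\ref{inf}.

The new argument also closes a gap. Blowing up a point lowers ${\bf c_1^3}$
by $8$, whereas Proposition 2 in the arXiv text of \cite{leb} raises it by
$8$. With the sign corrected, the construction there requires
$\tilde n\geq 2n$, and so does not reach all $\tilde n\ll n$.

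Diffeomorphic projective $3$-folds with different values of both Chern numbers
were found by Kotschick \cite{kot}, using the geography of surfaces of positive
signature. Wang and Du \cite{wd} found further pairs among complete
intersections. Neither construction prescribes the values.

\section{Blow-Ups and Double Covers}

Call a compact complex $3$-fold {\em admissible} if it is simply connected and
$H_2(X,\Z)$ is torsion-free. By duality, all of its homology is then
torsion-free. A {\em matching} of two admissible $3$-folds is an isomorphism
$\varphi:H^2(X,\Z)\to H^2(X',\Z)$ preserving the cubic form $x^3$, the linear
form $p_1\cdot x$, and the class $w_2=c_1\bmod 2$.

\begin{thm}[Wall \cite{wall}, Jupp \cite{jupp}]\label{wj}
Admissible $3$-folds which have a matching and the same $b_3$ are
orientation-preservingly diffeomorphic.
\end{thm}

We recall the standard formulas for a blow-up with exceptional divisor $E$
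\cite[\S4.6]{gh}. The new second cohomology is $H^2(X,\Z)\oplus\Z E$, and the
blow-up is admissible exactly when $X$ is. If the center is a point, then $c_1$
becomes $c_1-2E$, $p_1$ becomes $p_1+4E^2$, and $(x+tE)^3=x^3+t^3$. If the
center is a smooth curve $C$ of genus $g$, with normal bundle of degree $d$,
then $c_1$ becomes $c_1-E$, $b_3$ increases by $2g$, and
\begin{equation}\label{curve}
(x+tE)^3=x^3-3t^2\,x\cdot C-t^3d,\qquad
p_1\cdot(x+tE)=p_1\cdot x-3\,x\cdot C-td .
\end{equation}
Thus ${\bf c_1c_2}$ never changes, while ${\bf c_1^3}$ changes by $-8$ for a
point and by $6(g-1)-2d$ for a curve. We need two consequences.

\medskip\noindent{\em Extending a matching.} A matching $\varphi$ extends to
the blow-ups at a point of each $3$-fold. It also extends to the blow-ups along
curves $C$ and $C'$, by $E\mapsto\pm E'$, provided that
\begin{equation}\label{ext}
\varphi(x)\cdot C'=x\cdot C\ \mbox{ for all }x,\qquad d'=\pm d .
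\end{equation}

\noindent{\em Flops} \cite{flop}. If $C\cong\CP_1$ has normal bundle
$\cO(-1)^{\oplus2}$, then $E\cong\CP_1\times\CP_1$ can be blown down along its
other ruling. Matching $x$ with the class that pulls back to $x+(x\cdot C)E$
identifies the old and new $H^2$. Admissibility, $b_3$ and $c_1$ are preserved,
and (\ref{curve}) with $d=-2$ gives the changes
\begin{equation}\label{flop}
x^3\ \leadsto\ x^3-(x\cdot C)^3,\qquad
p_1\cdot x\ \leadsto\ p_1\cdot x-4\,x\cdot C .
\end{equation}

The facts we need about double covers are also known. The last assertion below
is due to Cornalba \cite{cor}; the proof is Bott's argument \cite{bott}.

\begin{prop}\label{cover}
Let $M$ be a line bundle on a compact complex $n$-fold $V$, let $f$ be a
holomorphic section of $M^2$ transverse to zero, and let $q:W\to V$ be the
double cover $w^2=f$. If $D=q^*c_1(M)$ is the class of the ramification
divisor, then
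$$q^*c_1(V)=c_1(W)+D,\qquad q^*p_1(V)=p_1(W)+3D^2 .$$
If $M$ is ample, then $\pi_i(W)\to\pi_i(V)$ is bijective for $i<n$ and
surjective for $i=n$.
\end{prop}
\begin{proof}
As $W$ is a hypersurface in the total space of $M$, there is a smooth
isomorphism $TW\oplus q^*M^2\cong q^*(TV\oplus M)$, which gives the formulas.
Now give $M$ a metric of positive curvature. The proper function
$\psi=|w^2-f|^2$ on the total space has a non-degenerate minimum along $W$. Its
other critical points lie on $w=0$, and near them
$$\log\psi=\log|f|^2-2\,{\rm Re}(w^2/f)+O(|w|^4).$$
The first term has negative definite Levi form on $V$, and so contributes at
least $n$ negative directions to the Hessian. The second contributes one more.
After a small perturbation of $\psi$, Morse theory shows that $V$ is obtained
from $W$, up to homotopy, by attaching cells of dimension $>n$.
\end{proof}

\section{A Sequence of Complex Structures}\label{inf}

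We start from the family of tori studied by Blanchard, Calabi and Atiyah
\cite{bla,cal,ati}. As in \cite{leb}, we make $c_1$ large by base change.
Deforming the associated Kummer family is an idea of Topiwala \cite{top}; see
also \cite{ls}. Those authors go on to construct a metric, but we only need to
cancel two characteristic numbers by flops.

We use the local Torelli theorem \cite[Ch.~VIII]{bhpv}: a $K3$ surface has a
universal deformation, universal also for nearby fibers, whose base is
identified by the period map with an open subset of the quadric
$\{\sigma^2=0\}\subset{\mathbb P}H^2(K3,{\mathbb C})$. We also use Kodaira's
theorem \cite{kod} that a compact submanifold whose normal bundle $N$ has
$H^1(N)=0$ moves in a smooth family with tangent space $H^0(N)$.

\begin{thm}\label{k3}
For every $m\geq1$ there is a complex structure on $K3\times S^2$ with
${\bf c_1c_2}=48m$ and ${\bf c_1^3}=0$.
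\end{thm}
\begin{proof}
The product structure settles $m=1$, so let $k=m-1\geq1$.

\smallskip\noindent{\em The Kummer family.} The sections
$$(t_0z_1+t_1\bar z_2,\ t_0z_2-t_1\bar z_1),\qquad z\in{\mathbb C}^2,$$
trivialize $\cO(1)^{\oplus2}\to\CP_1$ as a real vector bundle. Dividing by
those with $z\in\Z[i]^2$ gives a holomorphic family of tori with total space
$T^4\times S^2$. Blow up its sixteen $2$-torsion sections and divide by $\pm1$.
The result is a family $Z\to\CP_1$ of $K3$ surfaces. Each fiber contains
sixteen disjoint $(-2)$-curves, whose classes we call $\gamma_i$. The periods
$$t_0^2\,dz_1\wedge dz_2-t_0t_1(dz_1\wedge d\bar z_1+dz_2\wedge d\bar z_2)
+t_1^2\,d\bar z_1\wedge d\bar z_2$$
embed the base as a conic $B$ in the quadric.

Let $Z_k$ be the pull-back of $Z$ by a map $f:\CP_1\to B$ of degree $k$, and
let $F$ be the class of a fiber. As a $K3$ bundle over $S^2$, it is admissible,
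with $b_3=0$ and $H^2(Z_k,\Z)/\Z F=H^2(K3,\Z)$. The fiberwise holomorphic
$2$-forms make up the line bundle $\cO(-2k)$ on the base, so $c_1=2mF$.

Now $Z_k$ is doubly covered by the blow-up of $T^4\times S^2$ along sixteen
curves ${\rm pt}\times S^2$ with $d=2k$, and the cover is ramified along the
exceptional divisors $E_i$. The classes $x=\alpha+\sum t_iE_i$, with
$\alpha\in H^2(T^4,\Q)$ and $t_i\in\Q$, descend to a complement $A$ of $\Q F$
in $H^2(Z_k,\Q)$. Since $x\cdot\gamma_i=-t_i$, formula (\ref{curve}) and
Proposition \ref{cover} give
\begin{equation}\label{defect}
x^3=k\sum_i(x\cdot\gamma_i)^3,\qquad
p_1\cdot x=4k\sum_i x\cdot\gamma_i\qquad(x\in A).
\end{equation}
By (\ref{flop}), both would vanish if we could flop $k$ curves in each class
$\gamma_i$. A small deformation makes this possible.

\smallskip\noindent{\em Moving the conic.} Near each point of $B$, the family
$Z$ is the restriction of a universal family over an open subset of the
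quadric. A $K3$ surface has no holomorphic vector fields, so the isomorphisms
between these families which extend the identity of $Z$ are unique. After
shrinking, they therefore glue to one family over a neighborhood $U$ of $B$.

Let $C$ be a smooth rational curve of class $\gamma_i$ in the fiber over
$u\in U$, and let $\sigma$ be the holomorphic $2$-form of that fiber. The
normal bundle of $C$ in the total space is an extension
$$0\to\cO(-2)\to N\to T_uU\otimes\cO\to0 .$$
Contraction with $\sigma$ identifies $T_uU$ with $H^{1,1}$ of the fiber, and
$\cO(-2)$ with $\Omega^1_C$. The connecting map
$\delta:T_uU\to H^1(C,\cO(-2))$ then becomes integration over $C$. So it is
non-zero, and is the differential of the equation $\sigma\cdot\gamma_i=0$ of
the hyperplane section $\gamma_i^\perp$. Hence $H^1(N)=0$ and
$H^0(N)=T_u\gamma_i^\perp$. Deformations of $C$ lie in fibers over
$\gamma_i^\perp$, so by Kodaira's theorem $C$ persists over a neighborhood of
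$u$ in $\gamma_i^\perp$. Shrinking $U$ around $B$, we may assume that every
fiber over $U\cap\gamma_i^\perp$ contains such a curve.

The complex special orthogonal group acts transitively on the quadric. A
general element $g$ near the identity therefore moves $B$ to a conic
$gB\subset U$ transverse to every $\gamma_i^\perp$. Pick one point
$u_i\in gB\cap\gamma_i^\perp$ for each $i$, and choose $f$ so that $g\circ f$
is unramified over these points. The family induced by $g\circ f$ is a
deformation of $Z_k$, and so has the invariants computed above. Over the $u_i$
it contains $16k$ disjoint rational curves, $k$ in each class $\gamma_i$. Their
normal bundles are extensions of $\cO$ by $\cO(-2)$, and are non-split because
$\delta$ is non-zero on the tangent line of $gB$. So they are
$\cO(-1)^{\oplus2}$. Flop all these curves, and call the result $X$.

\smallskip\noindent{\em Recognizing $X$.} By (\ref{flop}) and (\ref{defect}),
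the cubic form and $p_1$ of $X$ vanish on $A$. Also $F^2=0$ and
$p_1\cdot F=p_1(K3)=-48$. It remains to see that the splitting $A\oplus\Q F$ is
integral. Let $a(x)$ be the $F$-coordinate of $x$, and let
$\langle\ ,\ \rangle$ be the intersection form on a general fiber. Then
$$xyz=a(x)\langle y,z\rangle+a(y)\langle x,z\rangle+a(z)\langle x,y\rangle .$$
The $K3$ lattice is an orthogonal sum of three hyperbolic planes and two copies
of $-E_8$. If an integral class $x$ restricts into one summand, take integral
classes $y,z$ restricting to the standard basis of a different, hyperbolic,
summand. Then $a(x)=xyz\in\Z$, and such $x$ generate $H^2(X,\Z)$.

Since $c_1=2mF$ is even, we have matched $X$ with $K3\times\CP_1$. Both have
$b_3=0$, so they are diffeomorphic. Finally ${\bf c_1^3}=0$, and (\ref{todd})
gives ${\bf c_1c_2}=48m$.
\end{proof}

Blowing up $\ell$ points gives complex structures with ${\bf c_1c_2}=48m$ on a
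manifold which is independent of $m$ and has $b_2=23+\ell$. This proves
Theorem \ref{A}.

\section{Prescribing the Chern Numbers}

We turn to Theorem \ref{B}. The freedom of sign in (\ref{ext}) is already
enough to control ${\bf c_1^3}$.

\begin{prop}\label{adjust}
Let $X,X'$ be admissible projective $3$-folds with a matching and the same
$b_3$, and suppose that both values of ${\bf c_1^3}$ are divisible by $4$.
Then, for any $n,\tilde n$, they have orientation-preservingly diffeomorphic
iterated blow-ups with ${\bf c_1^3}=8n$ and $8\tilde n$ respectively.
\end{prop}
\begin{proof}
Each of the following operations preserves the existence of a matching and the
equality of the $b_3$. We record its effect on the two values of ${\bf c_1^3}$.

(i) Blow up a point of each $3$-fold. This adds $(-8,-8)$.

(ii) Do (i), and then blow up a smooth curve of degree $9$ in each exceptional
plane. Here $g=28$ and $d=72$, so altogether this adds $(10,10)$.

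(iii) Do (i), and then blow up a line in each exceptional plane. Its normal
bundle is $\cO(1)\oplus\cO(-1)$, so $d=0$, and we may extend the matching by
$E\mapsto-E'$. The summands $\cO(\pm1)$ define sections $C_\pm\subset E$ with
$E\cdot C_\pm=\pm1$. Thus $c_1\cdot C_\pm=2\mp1$, and $C_\pm$ has $d=\mp1$. So
$C_+\subset E$ and $C'_-\subset E'$ satisfy (\ref{ext}), and we blow them up.
Altogether this adds $(-18,-22)$, or $(-22,-18)$ if the roles are exchanged.

Use (iii) to make the difference of the two values $8n-8\tilde n$. Both are
still even, and (i) and (ii) shift them together by any even integer. Now apply
Theorem \ref{wj}.
\end{proof}

To prescribe ${\bf c_1c_2}$, we shall construct a surface with two fibrations,
in general of different genera, which its intersection form cannot tell apart.
The use of Theorem \ref{wj} to realize such a lattice symmetry in dimension six
is familiar from \cite{ruan}. Our surfaces come from the bidouble covers of
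\cite{cat}, and we obtain positive Todd genus from an involution with isolated
fixed points, as in an example of Ein and Lazarsfeld \cite{el}.

Fix positive integers $a_1,b_1,a_2,b_2$, and put $a=a_1+a_2$ and $b=b_1+b_2$.
Let $f_i$ be a general form of bidegree $(2a_i,2b_i)$ on $\CP_1\times\CP_1$,
and let $S_0$ be the smooth surface
$$w_1^2=f_1,\qquad w_2^2=f_2 .$$
By Proposition \ref{cover}, applied twice, $S_0$ is simply connected and
$H_2(S_0,\Z)$ surjects onto $H_2(\CP_1\times\CP_1,\Z)$. The involution
$\iota:w\mapsto-w$ has
$$\nu=4(a_1b_2+a_2b_1)$$
fixed points. Let $S$ be the blow-up of $S_0$ at $k$ general $\iota$-orbits,
with $k$ to be chosen. Let $T$ be the smooth open surface obtained from
$S/\iota$ by deleting its $\nu$ nodes. We identify $H_2(T,\Z)$ with
$H^2_c(T,\Z)$, and take intersection numbers of such classes on $T$. The
pull-backs $F_1,F_2$ of $\cO(1,0),\cO(0,1)$ satisfy $F_i^2=0$ and
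$F_1\cdot F_2=2$. The canonical class of $T$ is
$$K=(a-2)F_1+(b-2)F_2+\varepsilon_1+\dots+\varepsilon_k ,$$
where the $\varepsilon_i$ are the exceptional curves.

\begin{prop}\label{swap}
For a suitable $k$, there are orthogonal classes $r,r'\in H_2(T,\Z)$ of square
$-2$ such that the product of reflections
$$\rho(\xi)=\xi+(\xi\cdot r)r+(\xi\cdot r')r'$$
exchanges $F_1$ and $F_2$.
\end{prop}
\begin{proof}
Begin with $k=0$. By the surjectivity just noted, some cycle in $S_0$ avoiding
the fixed points projects to a class $u$ with $u\cdot F_1=-1$ and
$u\cdot F_2=1$. Since $a,b\geq2$, the invariant form $dz_1\wedge dz_2/w_1w_2$
is holomorphic on $S_0$. Its real part has positive square and is orthogonal to
$F_1$ and $F_2$, so some class in $H_2(T,\Z)$ has the same properties. Adding a
large multiple of that class to $u$, we arrange that $u^2\geq-2$.

Now take $k=u^2+2$, $r=u-\sum\varepsilon_i$ and $r'=F_1-F_2-r$. Then
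$r^2=r'^2=-2$ and $r\cdot r'=0$. Both classes pair to $-1$ with $F_1$ and to
$1$ with $F_2$, and their sum is $F_1-F_2$. The claim follows.
\end{proof}

Put $L=2F_1+F_2$, and let $h$ be the class of a point in a third copy of
$\CP_1$. Let $f_3$ be a general form of tridegree $(4,2,4)$ on $(\CP_1)^3$, and
let $Y\to S\times\CP_1$ be the double cover $w_3^2=f_3$. Its branch divisor has
class $2(L+2h)$. We choose the $k$ orbits after $f_3$, so that $Y$ is the
blow-up of the corresponding cover of $S_0\times\CP_1$ along smooth elliptic
fibers. By Proposition \ref{cover} and the blow-up formula, $Y$ is simply
connected and $H_2(Y,\Z)\to H_2(S\times\CP_1,\Z)$ is an isomorphism.

Changing the signs of all three $w_i$ lifts $\iota$ to $Y$, with $4\nu$ fixed
points. Blow these up, obtaining $\hat Y$ with exceptional planes $P_j$, and
let
$$q:\hat Y\to X=\hat Y/\iota .$$
Then $X$ is smooth and projective. Define $X'$ in the same way over the same
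$S$, using $L'=F_1+2F_2=\rho(L)$ and a form of tridegree $(2,4,4)$.

\begin{prop}\label{match}
The $3$-folds $X$ and $X'$ are admissible and have a matching.
\end{prop}
\begin{proof}
The quotient of a simply connected manifold by an involution with a fixed point
is simply connected. This applies to $X$, and also to the minimal resolution
$\hat T$ of $S/\iota$.

Let $X^\circ$ be the complement in $X$ of the planes $q(P_j)$, and let
$X_T\subset X^\circ$ be the part lying over $T$. Deleting submanifolds of real
codimension at least $4$ does not affect $\pi_1$ or $\pi_2$. Passing to the
double covers, we see that both maps
$$X^\circ\longleftarrow X_T\longrightarrow T\times\CP_1$$
are isomorphisms on $\pi_1=\Z_2$ and on $\pi_2$. They are therefore
isomorphisms on $H_1$, $H_2$ and $H^2$.

By the Thom isomorphism, the pairs $(\hat T,T)$ and $(X,X^\circ)$ have $H_3=0$
and free $H_2$. Hence $H_2(T,\Z)\subset H_2(\hat T,\Z)$ is torsion-free, and
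so, in turn, are $H_2(X^\circ,\Z)$ and $H_2(X,\Z)$. Thus $X$ is admissible.

At a fixed point of $Y$, the $w_i$ are local coordinates. So a tubular
neighborhood of $q(P_j)$ is bounded by ${\mathbb{RP}}^5$, in which $w_3=0$ cuts
out a copy of the link ${\mathbb{RP}}^3$ of the corresponding node. We have
$H^1({\mathbb{RP}}^5,\Z)=0$, and the generator of $H^2(q(P_j),\Z)$ restricts to
the generator of
$H^2({\mathbb{RP}}^5,\Z)\cong H^2({\mathbb{RP}}^3,\Z)=\Z_2$. By
Mayer--Vietoris, the injection $q^*$ identifies $H^2(X,\Z)$ with the lattice
$\Lambda$ of classes
$$x=\xi+sh+\sum t_jP_j,\qquad \xi\in H^2(T,\Z),\quad s,t_j\in\Z,$$
in which $t_j$ is odd exactly when $\xi$ is non-zero on the link of the node
below $P_j$. There are four planes over each node in both $3$-folds, so the same
lattice describes $H^2(X',\Z)$.

Applying Proposition \ref{cover} to both double covers, and the formulas for
point blow-ups in between, we find
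$$q^*c_1(X)=-K-L-\sum P_j,\qquad
q^*p_1(X)=p_1(S)-3(L+2h)^2+7\sum P_j^2 .$$
Let $\tau$ be the signature of $S$. Since $L^2=8$ and $X$ has degree $2$ over
$(S/\iota)\times\CP_1$, we obtain on $X$
\begin{equation}\label{forms}
x^3=6s\,\xi^2+\tfrac12\sum t_j^3,\qquad
p_1\cdot x=(3\tau-48)s-24\,L\cdot\xi+\tfrac72\sum t_j .
\end{equation}
The same formulas hold on $X'$, with $L'$ in place of $L$.

Let $\varphi$ replace $\xi$ by $\rho(\xi)$ and fix $s$ and the $t_j$. The
classes $r,r'$ vanish on the links, so they lie in $\Lambda$, and $\varphi$ is
an involution of $\Lambda$. Because $\rho$ is an isometry taking $L$ to $L'$,
the map $\varphi$ carries the forms (\ref{forms}) of $X$ to those of $X'$.
Finally,
$$\varphi(c_1(X))-c_1(X')=-(K\cdot r)r-(K\cdot r')r'\in2\Lambda,$$
since $K\cdot r\equiv r^2$ and $K\cdot r'\equiv r'^2$ modulo $2$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{B}.} By (\ref{todd}) and (\ref{forms}), $X$
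has ${\bf c_1^3}=-2\nu$ and ${\bf c_1c_2}=6\nu-12L\cdot(K+L)$, and similarly
for $X'$. Explicitly,
\begin{eqnarray*}
{\bf c_1c_2}(X)/24&=&a_1b_2+a_2b_1-a-2b+2,\\
{\bf c_1c_2}(X')/24&=&a_1b_2+a_2b_1-2a-b+2.
\end{eqnarray*}
By symmetry we may assume $m\leq\tilde m$. These two numbers are then $m$ and
$\tilde m$ for
$$(a_1,b_1,a_2,b_2)=\left\{\begin{array}{ll}
(2,\ 2,\ m+4,\ \tilde m+4)&\mbox{if }m\geq-2,\\
(1,\ \tilde m+4,\ 2,\ -m-1)&\mbox{if }m<-2\leq\tilde m,\\
(1,\ 1,\ -\tilde m-1,\ -m-1)&\mbox{if }\tilde m<-2.
\end{array}\right.$$

It remains to equalize $b_3$, or equivalently $\chi$. By adjunction, the branch
surface in $S\times\CP_1$ has Euler characteristic
$4\chi(S)+24K\cdot L+80L^2$. So $\chi(Y)=-24K\cdot L-80L^2$, and
$\chi(X)=\frac12\chi(Y)+10\nu$. It follows that
$$\chi(X)-\chi(X')=-12K\cdot(L-L')=24(a-b).$$

Let $\Gamma$ be a general fiber of the map $X\to\CP_1\times\CP_1$ given by
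$(F_2,h)$, and let $\Gamma'\subset X'$ be one given by $(F_1,h)$. These curves
are smooth with trivial normal bundles. They are connected, being iterated
ramified double covers of $\CP_1$. They satisfy (\ref{ext}), because
$$x\cdot\Gamma=2\,\xi\cdot F_2=2\,\rho(\xi)\cdot F_1=\varphi(x)\cdot\Gamma'.$$
Moreover, $\chi(\Gamma)=c_1\cdot\Gamma=-4a$ and $\chi(\Gamma')=-4b$.

Blow up six such fibers in each $3$-fold. The matching extends, the Euler
characteristics become equal, and the values of ${\bf c_1^3}$ become $72a-2\nu$
and $72b-2\nu$, both divisible by $4$. Blow-ups preserve projectivity and
${\bf c_1c_2}$, so Proposition \ref{adjust} completes the proof.
\hfill\rule{.5em}{1em}

\bigskip

The manifolds we obtain for Theorem \ref{A} are LeBrun's, and in particular are
spin. Those for Theorem \ref{B} are not, because we have blown up curves. The
last section of \cite{leb} states a refinement of his Theorem B in which $X$ is
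spin. We do not recover that refinement, and the argument given for it there is
subject to the restriction $\tilde n\geq2n$ noted in the introduction. It would
be interesting to know whether spin examples exist without this restriction.

\end{document}
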